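\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\mass}{\operatorname{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\dd}{\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\MakeUppercase{Simplicial Deformation under the Maximum Angle Condition}}
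\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The simplicial deformation theorem of Ibrahim, Krishnamoorthy, and Vixie approximates a $d$-current by a chain of a given $(d+k)$-dimensional simplicial complex, with bounds that blow up when the simplices become thin. We show that their regularity hypothesis can be weakened to the \emph{maximum angle condition}, in every dimension and codimension, and with integer multiplicities preserved. We also show that this condition is necessary, in the sense that no weaker condition on the shapes of the simplices gives uniform bounds. In terms of the maximum angle constant $\gamma$, which is smaller than the aspect ratio, mass expands by a factor $O(\gamma^{\min\{d,k\}})$, with no boundary term. This exponent, and those in the other three estimates of the theorem, are optimal for all $d$ and $k$. A variant of the construction gives small explicit constants. For surfaces in a complex of regular tetrahedra, it lowers the bound on mass expansion from about $1600$ to $12$.
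\end{abstract}

\section{Introduction}

\emph{Currents} model oriented surfaces that may have singularities and multiplicities. A $d$-current $T$ in $\R^q$ is a continuous linear functional on smooth compactly supported $d$-forms. Its boundary is defined by $\partial T(\phi)=T(\dd\phi)$, and its \emph{mass} $\mass(T)$ is the supremum of $T(\phi)$ over forms of comass at most one. All currents in this paper have compact support. A current is \emph{normal} if $\mass(T)+\mass(\partial T)<\infty$, and \emph{integral} if moreover $T$ and $\partial T$ are rectifiable with integer multiplicities. The \emph{flat distance} $\F(T,P)$ is the infimum of $\mass(Q)+\mass(R)$ over all decompositions
\begin{equation}\label{eq:decomp}
T-P=Q+\partial R .
\end{equation}

To compute with a current, one replaces it by a chain on a mesh. Federer and Fleming \cite{FF} showed how to do so on a cubical grid. Ibrahim, Krishnamoorthy, and Vixie \cite[Theorem 5.1]{IKV13} treated a simplicial complex $K$ of dimension $p=d+k$ whose simplices have diameter at most $\Delta$. For each normal $d$-current $T$ in $\abs K$, they obtained \eqref{eq:decomp} with $P$ simplicial and
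\begin{equation}\label{eq:old}
\begin{aligned}
\mass(P)&\le(4\vartheta_K)^k\mass(T)+\Delta(4\vartheta_K)^{k+1}\mass(\partial T),
&\mass(R)&\le\Delta(4\vartheta_K)^k\mass(T),\\
\mass(\partial P)&\le(4\vartheta_K)^{k+1}\mass(\partial T),
&\mass(Q)&\le\Delta(4\vartheta_K)^k(1+4\vartheta_K)\mass(\partial T).
\end{aligned}
\end{equation}
Their regularity constant $\vartheta_K$ is at least $2\kappa$, where $\kappa$ is the largest ratio of diameter to inradius in $K$.

These bounds deteriorate on every mesh with thin simplices. But thinness alone need not be an obstacle. A planar grid of very narrow rectangles, cut along diagonals, approximates curves as well as a square grid does. We ask which shapes really obstruct deformation, and by how much.

\subsection{Our Contributions}

The answer is given by the maximum angle condition of finite element theory. We measure it by a constant $\gamma\le\kappa/2$, defined in Section~\ref{sec:reg}, which stays bounded on many meshes with arbitrarily large $\kappa$.

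Our main result (Theorem~\ref{thm:main}) replaces the four bounds in \eqref{eq:old} by bounds involving only $\gamma$, $\Delta$, and $p$. The powers of $\gamma$ for $P$, $\partial P$, $R$, and $Q$ are
\[
\min\{d,k\},\qquad\min\{d-1,k+1\},\qquad\min\{d,k-1\},\qquad\min\{d-1,k\},
\]
and the term $\mass(\partial T)$ disappears from the bound on $\mass(P)$.

The result is best possible in two senses. First, a family of shapes admits a uniform deformation theorem only if $\gamma$ is bounded on it (Theorem~\ref{thm:nec}). Second, none of the positive exponents can be lowered, even if $\gamma$ is replaced by $\kappa$ and $K$ is full-dimensional (Corollary~\ref{cor:sharp}).

We also prove a version with explicit constants (Theorem~\ref{thm:explicit}), in which mass expands by at most $4\kappa^m/m!$ for $m=\min\{d,k\}$. The construction behind it improves all four bounds in \eqref{eq:old} on every complex.

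\subsection{Work on Related Problems}

Sullivan \cite{Sullivan} proved a deformation theorem for complexes of convex cells. As restated in \cite[Section 5.2]{IKV13}, its bound on $\mass(P)$ has no boundary term and grows like $\kappa^{(d+1)(k+1)}$. In \cite{IKV16}, the bounds \eqref{eq:old} were extended to several currents at once, and small angles in the plane were handled by adapting the mesh to the currents. Basso, Wenger, and Young \cite[Theorem A.2]{BWY} gave a deformation theorem with local estimates in triangulated metric spaces. Its constant depends on the bi-Lipschitz distance of the simplices from regular ones. Averaged forms of the deformation theorem appear in \cite{White} and \cite[Section 5]{FP}.

The form of the maximum angle condition that we use goes back to Jamet \cite{Jamet}; see \cite{KKV} for its relation to the conditions of Synge and K\v r\'\i\v zek. The closest precedent we know for its role here concerns paths in the plane. If a triangulation of a convex polygon has all angles at most $\alpha$, then any two vertices are joined by an edge path at most $1/\cos(\alpha/2)$ times as long as the segment between them \cite{BBC,LO}.

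Several ingredients of our proof have earlier sources. Guth \cite{Guth} describes cubical deformation through intersection numbers with a random dual grid. Our chain homotopy is an analogue for slices of Dupont's homotopy for forms \cite{Dupont}. For the explicit constants we use the exponential clocks of randomized rounding \cite{BNS}, whose averages turn out to be the Whitney forms \cite{Whitney}; a related link between Poisson processes and Whitney forms is developed in \cite{BKG}. The scores used for the main theorem resemble the distance to a measure \cite{CCM}.

\section{Definition of the Maximum Angle Constant}\label{sec:reg}

Throughout, $K$ is a finite $p$-dimensional simplicial complex in $\R^q$ with vertex set $V$. For a simplex $\tau$, we write $\tau^\circ$ for its relative interior, $E_\tau$ for the space of vectors parallel to it, $\diam(\tau)$ for its diameter, and $r(\tau)$ for its inradius. A vertex has volume one.

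\begin{definition}
For a simplex $\tau$ of positive dimension, define $\gamma(\tau)\ge1$ by
\[
\frac1{\gamma(\tau)}=\min_{u\in E_\tau,\ \abs u=1}\ \max_{e}\ \frac{\abs{\langle u,e\rangle}}{\abs e},
\]
where $e$ runs over the edge vectors of $\tau$. We let $\gamma$, $\kappa$, and $\Delta$ be the maxima of $\gamma(\tau)$, $\diam(\tau)/r(\tau)$, and $\diam(\tau)$ over such simplices of $K$. A family of simplices satisfies the \emph{maximum angle condition} if $\gamma(\tau)$ is bounded on it.
\end{definition}

A triangle with largest angle $\alpha$ has $\gamma(\tau)=1/\cos(\alpha/2)$. An $n$-simplex with $n$ mutually orthogonal edges has $\gamma(\tau)\le\sqrt n$, whatever their lengths. The width of $\tau$ in any direction is at least $2r(\tau)$ and is attained by an edge, so $\gamma\le\kappa/2$.

We will also use the \emph{edge norm} on $E_\tau$,
\[
\norm z_\tau=\min\Big\{\sum_e\abs{c_e}\abs e\ \Big|\ z=\sum_ec_ee\Big\}.
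\]
Its unit ball is the convex hull of the vectors $\pm e/\abs e$, which has inradius $1/\gamma(\tau)$. Hence
\begin{equation}\label{eq:edgenorm}
\abs z\le\norm z_\tau\le\gamma(\tau)\abs z,
\end{equation}
and $\gamma(\tau)$ is the smallest constant for which this holds.

\section{Simplicial Deformation Theorems}

\begin{theorem}[{\bf Maximum Angle Deformation Theorem}]\label{thm:main}
Let $p=d+k$ with $d,k\ge1$, and let $T$ be a normal $d$-current supported in $\abs K$. There are a simplicial $d$-chain $P$ of $K$ and normal currents $Q,R$ with $T-P=Q+\partial R$ and
\begin{align}
\mass(P)&\le C\,\gamma^{\min\{d,k\}}\mass(T),\label{eq:P}\\
\mass(\partial P)&\le C\,\gamma^{\min\{d-1,k+1\}}\mass(\partial T),\label{eq:dP}\\
\mass(R)&\le C\,\Delta\,\gamma^{\min\{d,k-1\}}\mass(T),\label{eq:R}\\
\mass(Q)&\le C\,\Delta\,\gamma^{\min\{d-1,k\}}\mass(\partial T),\label{eq:Q}
\end{align}
where $C$ depends only on $p$. The currents $P,R$ lie in the smallest subcomplex containing $\spt T$, and $\partial P,Q$ lie in the smallest subcomplex containing $\spt\partial T$. If $T$ is integral, then so are $P$, $Q$, and $R$.
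\end{theorem}

To state the explicit version, take an $n$-simplex $\tau\in K$ and one of its vertices, and let $e_1,\dots,e_n$ be the edge vectors leaving that vertex. Expand a unit simple $j$-vector $\xi$ of $E_\tau$ as $\sum_{\abs I=j}\xi_Ie_I$, where $e_I=\bigwedge_{i\in I}e_i$. Let $W_j$ be the maximum of $\sum_I\abs{\xi_I}\abs{e_I}$ over all these choices, with $W_0=1$.

\begin{theorem}\label{thm:explicit}
Theorem~\ref{thm:main} also holds with \eqref{eq:P}--\eqref{eq:Q} replaced by
\begin{align*}
\mass(P)&\le4W_d\mass(T),&\mass(R)&\le4\Delta\,\frac{W_0+\dots+W_d}{d+1}\,\mass(T),\\
\mass(\partial P)&\le4W_{d-1}\mass(\partial T),&\mass(Q)&\le4\Delta\,\frac{W_0+\dots+W_{d-1}}{d}\,\mass(\partial T).
\end{align*}
Moreover, $W_j\le\kappa^m/m!$ with $m=\min\{j,p-j\}$.
\end{theorem}

\begin{remark}
By \eqref{eq:R} and \eqref{eq:Q}, $\F(T,P)=O(\Delta)$ along any sequence of meshes satisfying the maximum angle condition. For cycles of codimension one, and for curves in $2$-complexes, this rate needs no condition on shape at all.
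\end{remark}

\begin{remark}
The chain $P$ is the image of $T$ under a random linear chain map whose law does not depend on $T$. In expectation, the bounds of Theorem~\ref{thm:explicit} hold without the factor $4$. Thus $N$ currents can be deformed by a single map, preserving linear and boundary relations among them, if $4$ is replaced by $4N$.
\end{remark}

\subsection{Proof of the Deformation Theorems}

Retracting onto one skeleton after another loses a factor at each step. We instead assign each point of $\abs K$ to a vertex by a random rule. The points at which the vertices of a simplex $\sigma$ tie form a cell dual to $\sigma$, and the coefficient of $\sigma$ in $P$ is the intersection number of $T$ with that cell. Lemmas~\ref{lem:bdy}--\ref{lem:metric} reduce all four estimates to one quantity attached to the rule. We then bound this quantity for two different rules.

\subsubsection{Slicing by dual cells}

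The barycentric coordinates $\lambda=(\lambda_v)_{v\in V}$ give a bi-Lipschitz embedding of $\abs K$ in $\R^V$, whose inverse is the restriction of a linear map. We identify $\abs K$, and the currents on it, with their images. The construction takes place in $\R^V$ and uses no metric.

If $Z$ is a flat chain of finite mass in $\abs K$, then $Z^\tau=Z\res\tau^\circ$ is again a flat chain, and hence is a current in the affine hull of $\tau$ \cite[4.1.15, 4.1.17]{Federer}. So the mass of $Z^\tau$ makes sense for any inner product on $E_\tau$. With the inner products inherited from $\R^q$, we have $\mass(Z)=\sum_\tau\mass(Z^\tau)$.

We use the following facts about slicing \cite[4.3.1, 4.3.2, 4.3.6]{Federer}. Let $T$ be a normal $d$-current and $f$ a smooth map to $\R^j$, $j\le d$. For almost every $y$, the slice $\langle T,f,y\rangle$ is a normal $(d-j)$-current supported in $\spt T\cap f^{-1}(y)$, and is integral if $T$ is. With $\dd f=\dd f_1\wedge\dots\wedge\dd f_j$ and $(T\res\omega)(\phi)=T(\omega\wedge\phi)$, we have the identities of measures
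\begin{equation}\label{eq:slice}
\int\langle T,f,y\rangle\,\dd y=T\res\dd f,\qquad
\int\norm{\langle T,f,y\rangle}\,\dd y=\norm{T\res\dd f}.
\end{equation}
Here $\norm{\cdot}$ is the mass measure for any inner product on the ambient space. For $j=0$ the slice is $T$ itself.

Fix a smooth map $F\colon\R^V\to\R^V$, whose components we call \emph{scores}, and a vector $b\in\R^V$. The \emph{winners} at $x$ are the vertices $v$ maximizing $F_v(x)-b_v$. For a list $\sigma=(v_0,\dots,v_j)$ of distinct vertices with $j\le d$, put
\[
F_\sigma=(F_{v_i}-F_{v_0})_{i=1}^j,\qquad b_\sigma=(b_{v_i}-b_{v_0})_{i=1}^j,
\]
\[
T_\sigma=\langle T,F_\sigma,b_\sigma\rangle\res\{x\mid\text{the set of winners at $x$ is }\sigma\}.
\]
This is defined for almost every $b$. We write $\dim\sigma=j$ and $u\sigma=(u,v_0,\dots,v_j)$. For a function $g\ge0$ on $\R^V$, let
\begin{equation}\label{eq:G}
G_\sigma(x)=\int_\R\int_{(0,\infty)^{V\setminus\sigma}}g\big(F(x)+t\mathbf 1+s\big)\,\dd s\,\dd t,
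\end{equation}
where $s_v=0$ for $v\in\sigma$. This is the integral of $g$ over those $b$ for which the set of winners at $x$ is $\sigma$.

Use $b_\sigma$, $b_{v_0}$, and $(b_u)_{u\notin\sigma}$ as coordinates for $b$. Integrating with $b_\sigma$ fixed multiplies the slice by $G_\sigma$. Then \eqref{eq:slice} gives
\begin{equation}\label{eq:avg}
\int g(b)\,T_\sigma\,\dd b=T\res(G_\sigma\,\dd F_\sigma),\qquad
\int g(b)\,\norm{T_\sigma}\,\dd b=G_\sigma\,\norm{T\res\dd F_\sigma}.
\end{equation}
The first identity holds for bounded $g$ of compact support, and the second for all Borel $g\ge0$. Since $G_\sigma$ is symmetric and $\dd F_\sigma$ is alternating in $v_0,\dots,v_j$, the current $T_\sigma$ is alternating for almost every $b$.

\begin{lemma}\label{lem:bdy}
For almost every $b$, we have $\sum_vT_v=T$, and for $\dim\sigma=j<d$,
\[
(\partial T)_\sigma=\sum_{u\notin\sigma}T_{u\sigma}+(-1)^j\,\partial(T_\sigma).
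\]
In particular, every $T_\sigma$ is normal, and is integral if $T$ is.
\end{lemma}

\begin{proof}
By Fubini's theorem, the set of points with several winners is $\norm T$-null for almost every $b$. This gives the first identity.

Let $g$ be smooth with compact support, and view \eqref{eq:G} as a function of $y=F(x)$. It is invariant under translation along $\mathbf 1$, and for $u\notin\sigma$ its derivative in $y_u$ is $-G_{u\sigma}$. Therefore
\[
\dd(G_\sigma\,\dd F_\sigma)=-\sum_{u\notin\sigma}G_{u\sigma}\,(\dd F_u-\dd F_{v_0})\wedge\dd F_\sigma=\sum_{u\notin\sigma}G_{u\sigma}\,\dd F_{u\sigma}.
\]
Substitute $\omega=G_\sigma\,\dd F_\sigma$ in the Leibniz rule $(\partial T)\res\omega=T\res\dd\omega+(-1)^j\partial(T\res\omega)$. By \eqref{eq:avg}, the desired identity holds after integration against $g$. As $g$ is arbitrary, it holds for almost every $b$ on a countable $C^1$-dense set of test forms, and hence on all of them.
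\end{proof}

\subsubsection{Joining the slices to the skeleton}

Let $C_vZ$ be the cone over $Z$ with apex $v$. It satisfies $\partial C_vZ=Z-C_v\partial Z$, where for a $0$-current the last term is read as $Z(1)[v]$ \cite[4.1.9, 4.1.11]{Federer}. Put $J_\sigma=C_{v_0}\cdots C_{v_j}$, and let $J_\emptyset$ be the identity. Up to a sign depending only on $j$, the current $J_\sigma Z$ is the pushforward of $\Sigma\times Z$ under
\begin{equation}\label{eq:join}
(s,x)\mapsto x+\sum_{i=0}^js_i(v_i-x),\qquad\Sigma=\Big\{s\in[0,\infty)^{j+1}\ \Big|\ \sum s_i\le1\Big\}.
\end{equation}
Thus $J_\sigma$ is alternating in $v_0,\dots,v_j$. By induction on $j$,
\begin{equation}\label{eq:joinbdy}
\partial J_\sigma Z=\sum_{i=0}^j(-1)^iJ_{\sigma\setminus v_i}Z+(-1)^{j+1}J_\sigma\partial Z,
\end{equation}
where for a $0$-current $J_\sigma\partial Z$ is read as $Z(1)[\sigma]$. Define
\[
\Pi T=\sum_{\dim\sigma=d}T_\sigma(1)\,[\sigma],\qquad
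HT=\sum_{j=0}^d(-1)^j\sum_{\dim\sigma=j}J_\sigma T_\sigma .
\]
Each set of vertices is counted once in these sums, and its ordering is immaterial.

\begin{lemma}\label{lem:htpy}
For almost every $b$, we have $T-\Pi T=\partial HT+H\partial T$ and $\partial\Pi T=\Pi\partial T$. (Terms containing $\partial T$ are zero when $d=0$.)
\end{lemma}

\begin{proof}
Write $X_j(T)=\sum_{\dim\sigma=j}J_\sigma T_\sigma$ and $Y_j=\sum_{\dim\sigma=j}\sum_{u\notin\sigma}J_\sigma T_{u\sigma}$, so that $Y_{-1}=T$. Equation \eqref{eq:joinbdy} and Lemma~\ref{lem:bdy} give
\[
\partial X_j(T)=Y_{j-1}+Y_j-X_j(\partial T)\quad(j<d),\qquad
\partial X_d(T)=Y_{d-1}+(-1)^{d+1}\Pi T .
\]
The alternating sum telescopes to the first identity. Taking its boundary, and comparing with the same identity for $\partial T$, gives the second.
\end{proof}

\subsubsection{Bounding the expected masses}

\begin{definition}
A \emph{rounding rule} is a random pair $(F,b)$ with two properties. First, $F$ is determined by a random parameter, conditionally on which $b$ has a density $g$. Second, almost surely, every winner $v$ at every $x\in\abs K$ has $\lambda_v(x)>0$.

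Given a rounding rule and an inner product on $E_\tau$, we form $G_\sigma$ from $g$ and set
\[
w_j(\tau)=\sup_{x,\xi}\ \sum_{\sigma\subset\tau,\ \dim\sigma=j}\vol(\sigma)\ \E\big[G_\sigma(x)\,\abs{\dd F_\sigma(x)(\xi)}\big].
\]
The supremum is over $x\in\tau^\circ$ and unit simple $j$-vectors $\xi$ of $E_\tau$. In particular, $w_0(\tau)=1$.
\end{definition}

Slices are limits of averages \cite[4.3.1]{Federer}, so they depend measurably on all parameters in the rules below. For a rounding rule, $(T_\sigma)^\tau=0$ unless $\sigma$ is a face of $\tau$ and $\tau^\circ$ meets $\spt T$. Let $\Pi^\tau T$ and $H^\tau T$ be defined like $\Pi T$ and $HT$, with $(T_\sigma)^\tau$ in place of $T_\sigma$. These are currents in $\tau$, and their sums over $\tau\in K$ are $\Pi T$ and $HT$. By Lemmas~\ref{lem:bdy} and \ref{lem:htpy}, the currents
\begin{equation}\label{eq:PQR}
P=\Pi T,\qquad\partial P=\Pi\partial T,\qquad R=HT,\qquad Q=H\partial T
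\end{equation}
almost surely have every property in Theorem~\ref{thm:main} other than the mass bounds.

It suffices to bound their masses in expectation. Indeed, divide each mass by its bound, omitting those whose bound is zero. The sum of these ratios has expectation at most $4$. So for some outcome all four bounds hold with an extra factor of $4$.

\begin{lemma}\label{lem:mass}
Let $T$ be a normal $d$-current in $\abs K$, $d\ge0$. If all quantities are measured with one inner product on $E_\tau$, then
\[
\E\mass(\Pi^\tau T)\le w_d(\tau)\mass(T^\tau),\qquad
\E\mass(H^\tau T)\le\diam(\tau)\,\bar w_d(\tau)\mass(T^\tau),
\]
where $\bar w_d=(w_0+\dots+w_d)/(d+1)$.
\end{lemma}

\begin{proof}
Extend the inner product to $\R^V$. If $\xi=u_1\wedge\dots\wedge u_d$ with the $u_i$ orthonormal, and $\omega$ is a $j$-covector, then the mass norm of $\xi\res\omega$ is at most $\sum_{\abs I=j}\abs{\omega(u_I)}$. The orienting $d$-vector of $T^\tau$ is almost everywhere a convex combination of such $\xi$ in $E_\tau$. Hence \eqref{eq:avg} gives
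\begin{equation}\label{eq:slicemass}
\sum_{\sigma\subset\tau,\ \dim\sigma=j}\vol(\sigma)\,\E\mass\big((T_\sigma)^\tau\big)\le\binom djw_j(\tau)\mass(T^\tau).
\end{equation}
The case $j=d$ is the first bound.

For $x\in\tau$, we have $\abs{(v_0-x)\wedge\dots\wedge(v_j-x)}\le j!\vol(\sigma)\diam(\tau)$. Also $\int_\Sigma(1-\sum s_i)^{d-j}\,\dd s=(d-j)!/(d+1)!$. So \eqref{eq:join} shows that a $(d-j)$-current $Z$ in $\tau$ satisfies
\[
\mass(J_\sigma Z)\le\frac{j!\,(d-j)!}{(d+1)!}\diam(\tau)\vol(\sigma)\mass(Z).
\]
Combining this with \eqref{eq:slicemass} and summing over $j$ gives the second bound.
\end{proof}

The freedom to choose the inner product is the source of our exponents.

\begin{lemma}\label{lem:metric}
Let $n=\dim\tau$. Mark by $*$ the quantities measured with an auxiliary inner product on $E_\tau$, and suppose that the norm of $\R^q$ satisfies $s_-\abs z_*\le\abs z\le s_+\abs z_*$ on $E_\tau$. Then the masses in $\R^q$ satisfy
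\begin{align*}
\E\mass(\Pi^\tau T)&\le(s_+/s_-)^{\min\{d,n-d\}}\,w_d^*(\tau)\mass(T^\tau)&&(n\ge d),\\
\E\mass(H^\tau T)&\le(s_+/s_-)^{\min\{d,n-d-1\}}\,s_+\diam^*(\tau)\,\bar w^*_d(\tau)\mass(T^\tau)&&(n>d).
\end{align*}
For smaller $n$ the respective currents vanish.
\end{lemma}

\begin{proof}
Let $s_1\ge\dots\ge s_n$ be the singular values of the identity map $(E_\tau,\abs\cdot_*)\to(E_\tau,\abs\cdot)$. They lie in $[s_-,s_+]$. For a $j$-current $Z$ in the affine hull of $\tau$,
\[
s_{n-j+1}\cdots s_n\,\mass^*(Z)\le\mass(Z)\le s_1\cdots s_j\,\mass^*(Z).
\]
Converting the starred bounds of Lemma~\ref{lem:mass} therefore costs the factors
\[
\frac{s_1\cdots s_d}{s_{n-d+1}\cdots s_n}\qquad\text{and}\qquad s_1\cdot\frac{s_2\cdots s_{d+1}}{s_{n-d+1}\cdots s_n}.
\]
After cancellation, the first fraction has $\min\{d,n-d\}$ terms above and below, and the second has $\min\{d,n-d-1\}$. Finally, an $n$-dimensional space carries no nonzero current of dimension greater than $n$.
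\end{proof}

\subsubsection{Scores from exponential clocks}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let the numbers $\exp(b_v)$ be independent exponential variables of mean one. We would like to take $F_v=\log\lambda_v$, which is not smooth. So let $N=1+\lceil\max_vb_v-\min_vb_v\rceil$, and replace $\log$ by a smooth nondecreasing function on $\R$ that agrees with it on $[e^{-N}/(p+1),\infty)$.

At each $x\in\abs K$, some vertex has $\lambda_v\ge1/(p+1)$. Before and after the replacement, it beats every vertex $u$ with $\lambda_u\le e^{-N}/(p+1)$. Thus the winners, and the differentials of their scores, are unchanged, and we have a rounding rule with parameter $N$. Summing over the values of $N$, we may compute $w_j$ using $F_v=\log\lambda_v$ and the unconditioned density of $b$. This gives
\[
G_\sigma=\int_\R\ \prod_{v\in\sigma}\lambda_ve^t\exp(-\lambda_ve^t)\prod_{u\notin\sigma}\exp(-\lambda_ue^t)\ \dd t=j!\prod_{v\in\sigma}\lambda_v ,
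\]
and so $G_\sigma\,\dd F_\sigma$ is the Whitney form
\[
\omega_\sigma=j!\sum_{i=0}^j(-1)^i\lambda_{v_i}\,\dd\lambda_{v_0}\wedge\dots\wedge\widehat{\dd\lambda_{v_i}}\wedge\dots\wedge\dd\lambda_{v_j}.
\]

The function $\sum_\sigma\vol(\sigma)\abs{\omega_\sigma(x)(\xi)}$ is convex in $x\in\tau$, so it is largest at a vertex. Let $e_1,\dots,e_n$ be the edges leaving that vertex, and $\dd\lambda_1,\dots,\dd\lambda_n$ the dual basis. Only faces through the vertex contribute there. For the face spanned by $(e_i)_{i\in I}$, we have $\omega_\sigma=\pm j!\,\dd\lambda_I$ and $\vol(\sigma)=\abs{e_I}/j!$. Thus the sum equals $\sum_I\abs{\xi_I}\abs{e_I}$, and $w_j(\tau)\le W_j$. Lemma~\ref{lem:mass}, applied to $T$ and $\partial T$ and summed over $\tau$, gives the four bounds.

It remains to estimate $W_j$. We have $\abs{\xi_I}\le\abs{\dd\lambda_I}$. The Gram matrices of $(e_i)$ and $(\dd\lambda_i)$ are inverse to each other, so Jacobi's identity for complementary minors gives $\abs{e_I}\abs{\dd\lambda_I}=\abs{e_{I^c}}\abs{\dd\lambda_{I^c}}$. The numbers $\abs{\dd\lambda_v}$, for $v$ a vertex of $\tau$, are the reciprocal heights of $\tau$, and their sum is $1/r(\tau)$. With $l=\min\{j,n-j\}$, we obtain
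\[
\sum_{\abs I=j}\abs{e_I}\abs{\dd\lambda_I}
\le\diam(\tau)^l\sum_{\abs I=l}\prod_{i\in I}\abs{\dd\lambda_i}\le\frac{\kappa^l}{l!}.
\]
The same formula for $1/r(\tau)$ shows that $\kappa\ge p+1$. Since $l\le m\le p$, it follows that $\kappa^l/l!\le\kappa^m/m!$.
\end{proof}

\subsubsection{Scores adapted to the edge lengths}

Independent clocks fail on a needle-shaped triangle. They cut its two long edges at unrelated places, so a very short curve crossing the needle can acquire a long edge. We need scores that treat nearby vertices almost alike, while remaining random at every scale. In this subsection, $C_p$ denotes constants depending only on $p$. Put
\[
L=2p+1,\qquad\theta=3^{-p-2},\qquad\Lambda=6\cdot5^L .
\]

\paragraph{A random metric.} Let $A$ be an $L\times q$ matrix with independent standard Gaussian entries. Then $\rho(u,v)=\abs{Au-Av}$ is almost surely a metric on $V$. This step makes our constants independent of $q$.

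\paragraph{The main term.} Let $\psi$ be a smooth function on $\R$ with
\[
\psi(\mu)=\frac1{\theta+\mu}-\frac1{\theta+1}\qquad(0\le\mu\le1).
\]
On $[0,1]$ it is nonnegative and decreasing, with $\abs{\psi'}\le\theta^{-2}$. Define
\[
\mu_u(s)=\sum_{v\,:\,\rho(u,v)\le s}\lambda_v,\qquad S_u=-\int_0^{\max\rho}\psi(\mu_u(s))\,\dd s .
\]
The function $S_u$ is smooth in $\lambda\in\R^V$. On $\abs K$ the integral may be extended to $\infty$, because $\psi(1)=0$.

\paragraph{The noise.} For each $\ell\in\{2^i\mid i\in\Z\}$, fix a maximal $(\ell/4)$-separated subset of $\R^L$. For each pair $\alpha=(\ell,a)$ with $a$ in this subset, define a bump function on $\R^L\times\R^L$ by
\[
f_\alpha(y,y')=\max\Big\{0,\ \min\big\{\tfrac\ell2-\abs{y-a},\ \ \abs{y-y'}-\tfrac\ell2,\ \ 4\ell-\abs{y-y'}\big\}\Big\}.
\]
It is $1$-Lipschitz in each variable. At any point $(y,y')$, at most three scales $\ell$ give nonzero bumps, and by comparing volumes each gives at most $5^L$. Let the numbers $t_\alpha$ be independent and uniform in $[0,1]$. Then $B=\sum_\alpha t_\alpha f_\alpha$ is $\Lambda$-Lipschitz in each variable.

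We need one more property of the bumps. If $h=\abs{y-y'}>0$, there is an $\alpha$ with
\begin{equation}\label{eq:bump}
f_\alpha(y,y')\ge h/8,\qquad f_\alpha(y'',\cdot)=0\ \text{ whenever }\abs{y''-y}\ge h .
\end{equation}
Indeed, choose $\ell\le h<2\ell$ and $\abs{y-a}\le\ell/4$.

\paragraph{The rule.} We take
\[
F_u=S_u+\frac1{4\Lambda}\sum_{v\in V}\lambda_v\,B(Au,Av).
\]
Given the parameter $(A,t)$, we let $b$ be uniform in $[0,\delta]^V$, where $\delta=\frac15\min_{u\ne v}\rho(u,v)$.

\begin{lemma}\label{lem:winner}
Every winner $u$ at a point $x\in\abs K$ has $\lambda_u(x)\ge\theta$. In particular, $(F,b)$ is a rounding rule.
\end{lemma}

\begin{proof}
Suppose $\lambda_u<\theta$. List the vertices other than $u$ with positive coordinate as $v_1,\dots,v_l$, in order of increasing $\rho$-distance from $u$. Here $l\le p+1$. Put $m_i=\lambda_u+\lambda_{v_1}+\dots+\lambda_{v_i}$.

If $\theta+\lambda_{v_i}<2(\theta+m_{i-1})$ for every $i$, then $\theta+m_i<3(\theta+m_{i-1})$ for every $i$. This would give $1=m_l<3^{p+1}\cdot2\theta<1$. So there is an $i$ for which $v=v_i$ and $m=m_{i-1}$ satisfy $\theta+\lambda_v\ge2(\theta+m)$.

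Let $h=\rho(u,v)$. We have $\mu_u(s)\le m$ for $s<h$. For all $s\ge0$, we have $\mu_v(s)\ge\lambda_v$ and $\mu_v(s+h)\ge\mu_u(s)$. Therefore
\[
-S_u\ge h\,\psi(m)+\int_h^\infty\psi(\mu_u(s))\,\dd s,\qquad
-S_v\le2h\,\psi(\lambda_v)+\int_h^\infty\psi(\mu_u(s))\,\dd s .
\]
Subtracting gives
\[
S_v-S_u\ge h\Big(\frac1{\theta+m}-\frac2{\theta+\lambda_v}+\frac1{\theta+1}\Big)\ge\frac h2 .
\]
The noise terms of $u$ and $v$ differ by at most $h/4$, and $\abs{b_u-b_v}\le h/5$. Hence $v$ beats $u$.
\end{proof}

For each simplex $\tau$ of positive dimension, John's ellipsoid theorem provides an inner product on $E_\tau$ with
\begin{equation}\label{eq:john}
\abs z_*\le\norm z_\tau\le\sqrt p\,\abs z_* .
\end{equation}
Every edge has $\abs e_*\le\abs e$. The next estimate holds for simplices of every shape.

\begin{lemma}\label{lem:key}
For this rule and this inner product, $w_j^*(\tau)\le C_p$ for all $j\le\dim\tau$.
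\end{lemma}

\begin{proof}
Fix $x\in\tau^\circ$, a face $\sigma=(v_0,\dots,v_j)$ of $\tau$ with $j\ge1$, and a $*$-unit simple $j$-vector $\xi$ of $E_\tau$. By Lemma~\ref{lem:winner}, $G_\sigma(x)=0$ unless $\lambda_{v_i}(x)\ge\theta$ for all $i$, so we assume this.

Condition on $A$. Let $a_+$ and $a_-$ be the largest and smallest values of $\abs{Ae}/\abs e$ over the edges of $\tau$. For $1\le i\le j$, let $v_i'$ be a vertex among $v_0,\dots,v_{i-1}$ that is $\rho$-nearest to $v_i$, and put $h_i=\rho(v_i,v_i')$. We bound in turn the three factors in the definition of $w_j^*$.

\emph{The volume.} The wedge product of the vectors $v_i-v_i'$ equals that of the vectors $v_i-v_0$. Hence
\begin{equation}\label{eq:k1}
\vol^*(\sigma)\le\prod_{i=1}^j\abs{v_i-v_i'}_*\le a_-^{-j}\,h_1\cdots h_j .
\end{equation}

\emph{The differential.} Let $e$ be the edge vector from $v'$ to $v$ in $\tau$. The derivative of $\mu_u(s)$ along $e$ is $\pm1$ for $s$ between $\rho(u,v)$ and $\rho(u,v')$, and is zero otherwise. Thus $\abs{\dd S_u(e)}\le\theta^{-2}\rho(v,v')$. The noise contributes at most $\rho(v,v')/4$. So $\abs{\dd F_u(e)}\le2\theta^{-2}a_+\abs e$ for every edge, which means that $\abs{\dd F_u(z)}\le2\theta^{-2}a_+\norm z_\tau$ on $E_\tau$. By \eqref{eq:john} and Hadamard's inequality, for all values of $t$,
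\begin{equation}\label{eq:k2}
\abs{\dd F_\sigma(x)(\xi)}\le\big(4\sqrt p\,\theta^{-2}a_+\big)^j .
\end{equation}

\emph{The density of ties.} Choose $\alpha_i$ as in \eqref{eq:bump} for the pair $(Av_i,Av_i')$. The scores at $x$ are affine functions of $t$. Since the bumps are nonnegative and $\lambda_{v_i'}(x)\ge\theta$,
\[
\frac{\partial F_{v_l}(x)}{\partial t_{\alpha_i}}=0\quad(0\le l<i),\qquad
\frac{\partial F_{v_i}(x)}{\partial t_{\alpha_i}}\ge\frac{\theta h_i}{32\Lambda}.
\]
In particular the $\alpha_i$ are distinct. With the other $t_\alpha$ fixed, the map $(t_{\alpha_1},\dots,t_{\alpha_j})\mapsto F_\sigma(x)$ is affine and triangular. Hence $F_\sigma(x)$ has a density on $\R^j$ bounded by $(32\Lambda/\theta)^j/(h_1\cdots h_j)$.

Let $g_\sigma$ be the density of $b_\sigma$, which does not depend on $t$. Dropping the constraints $s_u>0$ in \eqref{eq:G} shows that $G_\sigma(x)\le g_\sigma(F_\sigma(x))$. Since $g_\sigma$ has integral one,
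\begin{equation}\label{eq:k3}
\E\big[G_\sigma(x)\bigm|A\big]\le\frac{(32\Lambda/\theta)^j}{h_1\cdots h_j}.
\end{equation}

The lengths $h_i$ cancel in the product of \eqref{eq:k1}, \eqref{eq:k2}, and \eqref{eq:k3}. We are left with
\[
\vol^*(\sigma)\,\E\big[G_\sigma(x)\abs{\dd F_\sigma(x)(\xi)}\big]\le C_p\,\E\big[(a_+/a_-)^j\big]
\le C_p\big(\E[a_+^{2j}]\ \E[a_-^{-2j}]\big)^{1/2}.
\]
Each ratio $\abs{Ae}/\abs e$ is distributed as the length of a standard Gaussian vector in $\R^L$. Its moments of orders $\pm2j$ are finite, because $2j<L$. As $\tau$ has at most $\binom{p+1}2$ edges and $2^{p+1}$ faces, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the rule just constructed. By \eqref{eq:edgenorm} and \eqref{eq:john}, Lemma~\ref{lem:metric} applies with $s_-=1/\gamma$ and $s_+=\sqrt p$. Also $\diam^*(\tau)\le\Delta$. Insert Lemma~\ref{lem:key} and sum over $\tau$, using $\dim\tau\le p$. For every normal $j$-current $Z$ in $\abs K$ with $j<p$, we get
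\[
\E\mass(\Pi Z)\le C_p\,\gamma^{\min\{j,p-j\}}\mass(Z),\qquad
\E\mass(HZ)\le C_p\,\Delta\,\gamma^{\min\{j,p-j-1\}}\mass(Z).
\]
Taking $Z=T$ and $Z=\partial T$ bounds the expected masses of the four currents in \eqref{eq:PQR}, as required.
\end{proof}

\subsection{Comparison with Earlier Bounds}

The clock rule improves on \eqref{eq:old} for every complex. For $P$ and $\partial P$ this follows from Theorem~\ref{thm:explicit}, since $\vartheta_K\ge2\kappa$.

For $R$ and $Q$, apply Lemma~\ref{lem:metric} with the inner product that makes the $n$-simplex $\tau$ regular with unit edges, namely $\abs z_*^2=\frac12\sum_v\dd\lambda_v(z)^2$. We may take $s_-=r(\tau)$ and $s_+=\sqrt n\diam(\tau)$. In the regular simplex, $\abs{e_I}^2=(j+1)2^{-j}$ and $\abs{\dd\lambda_I}^2\le2^j$ for $\abs I=j$. So $w_j^*\le\binom nj\sqrt{j+1}$ and $\bar w_d^*\le2^n$. By its definition in \cite{IKV13}, $\vartheta_K$ is at least $\diam(\tau)\vol(\partial\tau)$ divided by the volume of an $n$-ball of radius $r(\tau)/2$. This quotient is at least $n2^n\diam(\tau)/r(\tau)$. Hence
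\[
\E\mass(R)\le\Delta\vartheta_K^{k}\mass(T),\qquad\E\mass(Q)\le\Delta\vartheta_K^{k+1}\mass(\partial T).
\]

Table~\ref{tab} treats the two test cases of \cite{IKV13}. For a tetrahedron, $W_1$ and $W_2$ are the largest lengths, over all vertices and signs, of $\sum_i\pm\abs{e_i}\,\dd\lambda_i$ and $\sum_i\pm\abs{\dd\lambda_i}\,e_i$. A regular tetrahedron has $W_1=\sqrt{11/2}$ and $W_2=3$. After one height is multiplied by ten, $W_1<18.91$ and $W_2=\sqrt{801}$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llccc@{}}\toprule
Tetrahedra&Quantity&Sullivan&Bounds \eqref{eq:old}&Theorem~\ref{thm:explicit}\\\midrule
Regular&$\mass(P)/\mass(T)$&$1.2\times10^5$&$1.6\times10^3$&$12$\\
&$\mass(\partial P)/\mass(\partial T)$&$8.7\times10^3$&$2.5\times10^6$&$9.4$\\
&$\mass(R)/(\Delta\mass(T))$&&$1.6\times10^3$&$8.5$\\
&$\mass(Q)/(\Delta\mass(\partial T))$&&$2.5\times10^6$&$6.7$\\\midrule
Stretched&$\mass(P)/\mass(T)$&$5.5\times10^9$&$3.7\times10^4$&$114$\\
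&$\mass(\partial P)/\mass(\partial T)$&$1.1\times10^7$&$1.4\times10^9$&$76$\\
&$\mass(R)/(\Delta\mass(T))$&&$3.7\times10^4$&$65$\\
&$\mass(Q)/(\Delta\mass(\partial T))$&&$1.4\times10^9$&$40$\\\bottomrule
\end{tabular}
\caption{Bounds for $d=2$, $p=3$. The earlier values come from \cite[Table 1]{IKV13}. The additional boundary term in the bound \eqref{eq:old} on $\mass(P)$ is omitted.}
\label{tab}
\end{table}

\section{Optimality of the Hypothesis and the Exponents}

In this section, simplicial chains may have real coefficients, and $Q$ and $R$ may lie anywhere in the ambient space. The lower bounds therefore apply to every method of approximation.

\subsection{Necessity of the Maximum Angle Condition}

\begin{theorem}\label{thm:nec}
Let $\tau$ be a $p$-simplex and $C_0>0$. Suppose that in every complex $K\subset\R^{p+2}$ whose maximal simplices are congruent to $\tau$, every integral $1$-cycle $T$ can be written as $P+\partial R$ with $P$ simplicial, $\mass(P)\le C_0\mass(T)$, and $\mass(R)\le C_0\Delta\mass(T)$. Then $\gamma(\tau)\le(1+2C_0)^p$.
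\end{theorem}

Together with Theorem~\ref{thm:main}, this gives a characterization. The complexes built from a family of $p$-simplices satisfy the deformation theorem for all $d$ with a common constant if and only if the family satisfies the maximum angle condition. Here faces impose no further condition: a function on the vertices of a face extends to the other vertices with the same Lipschitz constant, so a face of $\tau$ has constant at most $\gamma(\tau)$.

\begin{proof}
Let $\sigma_0,\sigma_1$ be disjoint faces of $\tau$. Let $\delta$ be their distance, and let $\ell$ be the length of the shortest edge joining them. We first show that
\begin{equation}\label{eq:gap}
\ell\le2C_0\,\delta .
\end{equation}

Let $t$ be the affine function on $\tau$ whose value at a vertex $v$ is $\min\{1,\dist(v,V_0)/\ell\}$, where $V_0$ is the vertex set of $\sigma_0$. Then $t=0$ on $\sigma_0$, $t=1$ on $\sigma_1$, and $\abs{\dd t(e)}\le\abs e/\ell$ for every edge $e$. Fix $s>0$ so small that the quadratic form $\abs z^2-s^2\dd t(z)^2$ is positive definite on $E_\tau$. Let $f\colon\tau\to\R^p$ be an affine map that is isometric for this form.

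Take a regular $2n$-gon in $\R^2$ with side $s$, centered at the origin, and color its vertices alternately. For a side with black end $y$ and white end $y'$, the map
\[
x\mapsto\big(f(x),\ (1-t(x))\,y+t(x)\,y'\big)
\]
embeds $\tau$ isometrically in $\R^{p+2}$. Copies over adjacent sides meet exactly in the face $\{t=0\}$ or the face $\{t=1\}$, and other pairs of copies are disjoint. So the copies form a complex $K$. The $2n$ copies of a shortest segment from $\sigma_0$ to $\sigma_1$ form a cycle $T$ of mass $2n\delta$ that winds once around the polygon.

Take the angle form on $\R^2$, normalized to have period one, and cut it off smoothly inside half the inradius of the polygon. Let $\omega$ be its pullback to $\R^{p+2}$. Then $T(\omega)=1$, and by scaling we can arrange that $\sup\norm{\dd\omega}=O(n^{-2})$. Along a side, the angle changes at rate at most $2\tan(\pi/2n)\le2\pi/n$ with respect to $t$. Hence $\abs{\int_e\omega}\le\abs e/(n\ell)$ for every edge $e$ of $K$. It follows that
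\[
1=P(\omega)+R(\dd\omega)\le\frac{\mass(P)}{n\ell}+O(n^{-2})\mass(R)\le\frac{2C_0\delta}{\ell}+O(n^{-1}).
\]
Letting $n\to\infty$ proves \eqref{eq:gap}.

Let $\gamma_i$ be the maximum of $\gamma(\sigma)$ over the $i$-faces $\sigma$ of $\tau$, with $\gamma_0=0$. Take a nonzero $z\in E_\sigma$ for such a face, and write $z=\sum z_vv$ with $\sum z_v=0$. Scale $z$ so that its positive coefficients sum to one. Then $z$ is the difference of two points lying in disjoint faces. By \eqref{eq:gap}, there are vertices $u,v$ with $z_u>0>z_v$ and $\abs{u-v}\le2C_0\abs z$.

The vector $z'=z-\min\{z_u,-z_v\}\,(u-v)$ is parallel to a facet of $\sigma$, and $\abs{z'}\le(1+2C_0)\abs z$. So
\[
\norm z_\sigma\le\gamma_{i-1}(1+2C_0)\abs z+2C_0\abs z .
\]
By \eqref{eq:edgenorm}, $1+\gamma_i\le(1+2C_0)(1+\gamma_{i-1})$. Induction on $i$ completes the proof.
\end{proof}

\subsection{Sharpness of the Exponents}

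Our examples come from flattening a generic periodic triangulation in $m$ directions.

\begin{theorem}\label{thm:lower}
Let $1\le m\le j\le p-m$. There are a constant $c>0$ and a $(j+1)$-dimensional face of $[0,1]^p$, with boundary cycle $Z$, such that the following holds. For all $0<\varepsilon<c$ and $0<h<1$, there is a complex $K$ in $\R^p$ with $[0,1]^p\subset\abs K$, $\Delta\le h/c$, and $\kappa\le1/(c\varepsilon)$, in which every decomposition $Z=P+\partial R$ with $P$ simplicial satisfies
\begin{enumerate}
\item[(a)] $\varepsilon^m\mass(P)+\mass(R)\ge c$, and
\item[(b)] $\mass(R)\ge c\min\{1,h\varepsilon^{-m}\}$, provided $j<p-m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write points of $\R^p$ as $(x,z)\in\R^{p-m}\times\R^m$. Let $\pr(x,z)=x$, and call a vector \emph{vertical} if $\pr$ sends it to zero. Constants in this proof do not depend on $\varepsilon$ or $h$.

Start with the Freudenthal triangulation of $\R^p$, in which each simplex has its vertices among those of a unit lattice cube. Perturb the vertices $3\Z^p$-periodically, by less than $1/4$ and little enough that the result $K_0$ is still a triangulation. Call two vertices \emph{congruent} if they differ by an element of $3\Z^p$. The vertices of a simplex are pairwise incongruent. We choose the perturbation generically, so that every set of at most $p-m+1$ pairwise incongruent vertices has affinely independent projections.

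Apply the map $(x,z)\mapsto(hx,h\varepsilon z)$ to $K_0$. Let $K$ consist of the resulting $p$-simplices that meet $[0,1]^p$, together with their faces. Since $K_0$ has finitely many simplices up to translation, $\Delta=O(h)$ and $\kappa=O(1/\varepsilon)$. Put
\[
\beta=\sin(\pi x_1/2)\ \dd x_2\wedge\dots\wedge\dd x_{j-m+1}\wedge\dd z_1\wedge\dots\wedge\dd z_m .
\]
Let $Z$ be the boundary of the unit cube in the coordinates $x_1,\dots,x_{j-m+1},z_1,\dots,z_m$. Then $Z(\beta)=1$ and $\norm{\dd\beta}\le2$. Every $j$-simplex $\sigma$ of $K$ satisfies
\begin{equation}\label{eq:flux}
\Big|\int_\sigma\beta\Big|\le C'h^j\varepsilon^m,\qquad\vol(\sigma)\ge\vol(\pr\sigma)\ge h^j/C',
\end{equation}
where the last inequality uses genericity. Thus $1=P(\beta)+R(\dd\beta)\le C'^2\varepsilon^m\mass(P)+2\mass(R)$, which is (a).

Now let $j<p-m$. We will correct $\beta$ to a form that vanishes on all simplicial chains. Call two $j$-simplices of $K_0$ \emph{equivalent} if they differ by a vertical element of $3\Z^p$, and orient the simplices periodically. We claim that if $\sigma,\sigma'$ are inequivalent, then $\pr\sigma\cap\pr\sigma'$ has zero $j$-volume.

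Suppose the intersection has positive volume. Then the two projections span the same $j$-plane. Since $j+2\le p-m+1$, genericity forces each vertex of $\sigma'$ to be congruent to a vertex of $\sigma$. The projected lattice cubes of $\sigma$ and $\sigma'$ are at distance less than one, so they touch. The unperturbed $x$-coordinates of their vertices therefore differ by at most $2$, and the periods relating congruent vertices are vertical. Any two of these periods differ by at most $2$ in each coordinate, so they are equal. Hence $\sigma$ and $\sigma'$ are equivalent, proving the claim.

The projections of the equivalence classes form a locally finite family of closed sets. By the claim, each $\pr\sigma$ has a relative interior point with a neighborhood that misses the projections of all the other classes. So there is a smooth $j$-form $\phi_\sigma$ on $\R^{p-m}$, supported near that point, such that $\int_{\pr\sigma'}\phi_\sigma$ is $1$ when $\sigma'$ is equivalent to $\sigma$ and $0$ otherwise. Choose these forms periodically. They are then uniformly bounded in $C^1$, and their supports have bounded overlap.

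Identify simplices of $K$ with their preimages in $K_0$, put $\pr_h(x,z)=x/h$, and set
\[
\omega=\beta-\sum_\sigma\Big(\int_\sigma\beta\Big)\,\pr_h^*\phi_\sigma .
\]
The sum takes one $j$-simplex of $K$ from each class that occurs in $K$. Since $\beta$ is invariant under vertical translations, $\omega$ has integral zero over every $j$-simplex of $K$. By \eqref{eq:flux},
\[
\sup\norm{\omega-\beta}=O(\varepsilon^m),\qquad\sup\norm{\dd\omega}=O(1+\varepsilon^m/h).
\]
For small $\varepsilon$ we get $\frac12\le Z(\omega)=R(\dd\omega)\le O(1+\varepsilon^m/h)\mass(R)$, which is (b).
\end{proof}

\begin{corollary}\label{cor:sharp}
For all $d,k\ge1$, no positive exponent in \eqref{eq:P}--\eqref{eq:Q} can be lowered. This remains true if $K$ lies in $\R^p$, if $\gamma$ is replaced by $\kappa$, and if the constants in the other three inequalities are replaced by arbitrary nondecreasing functions of $\kappa$.
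\end{corollary}

\begin{proof}
In each case, fix $\varepsilon$, take $h$ sufficiently small, and then let $\varepsilon\to0$.

For \eqref{eq:P} and \eqref{eq:R}, take $j=d$ and $T=Z$. Since $\partial T=0$, the bound on $Q$ forces $Q=0$. With $m=\min\{d,k\}$, the bound on $R$ gives $\mass(R)\to0$ as $h\to0$, so (a) gives $\mass(P)\ge c\varepsilon^{-m}/2$. With $m=\min\{d,k-1\}$, part (b) gives $\mass(R)\ge c^2\Delta\varepsilon^{-m}$.

For \eqref{eq:dP} and \eqref{eq:Q}, take $j=d-1$ and let $T$ be the cube bounded by $Z$. Then $Z=\partial P+\partial Q$. The same arguments apply to $\partial P$ and $Q$, with $m=\min\{d-1,k+1\}$ and $m=\min\{d-1,k\}$, respectively.
\end{proof}

\section{Discussion}

A mesh used for computing with currents may be as anisotropic and as strongly graded as we like, provided $\gamma$ stays bounded. When $\gamma$ is large, Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp} give the exact order of the worst possible loss.

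Two questions remain open. The constant in our proof of Theorem~\ref{thm:main} is $2^{O(p^2)}$, whereas the bound $\kappa^m/m!$ of Theorem~\ref{thm:explicit} has no separate dimensional factor. What is the best dependence on $p$ when shape is measured by $\gamma$? Also, our proof of necessity for an individual shape uses curves. If one cares about a single dimension $d\ge2$, which individual shapes with large $\gamma$, if any, still allow bounded deformation?

\end{document}
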